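\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\E}{\mathrm E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fD}{\mathfrak D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The partially duplicated PAM in all dimensions]{The parabolic Anderson model with partially duplicated potential: the phase diagram in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
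We study the parabolic Anderson model on $\Z^d$ with a Pareto potential of parameter $\alpha$ in which each value is copied to a mirror site with probability $p$. For $d=1$, Muirhead, Pymar and Sidorova proved that the model completely localises if and only if $\alpha\ge2$. We determine the phase diagram for every $d\ge2$ and every $\alpha>d$. In dimension two the model completely localises if and only if $\alpha>8$, and in higher dimensions it never does. The limiting probability of delocalisation is explicit, and drops at $\alpha=3d,5d,\dots$ for as long as it is positive. When the model delocalises, two sites share the mass equally, except at the critical point $d=2$, $\alpha=8$. There the ratio of their masses converges to a ratio of two correlated solutions of the stochastic heat equation.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Delocalisation beyond dimension one}
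The parabolic Anderson model (PAM) with potential $\xi:\Z^d\to\R$ is the solution of
\[
\partial_tu(t,z)=\Delta u(t,z)+\xi(z)u(t,z),\qquad u(0,z)=\one_{\{0\}}(z),
\]
where $\Delta f(z)=\sum_{|y-z|=1}(f(y)-f(z))$ and $|\cdot|$ is the $\ell_1$ norm. Write $U(t)=\sum_zu(t,z)$. The model \emph{completely localises} if $\max_zu(t,z)/U(t)\to1$ in probability.

Muirhead, Pymar and Sidorova \cite{MPS1} tested this property against symmetry by duplicating a fixed fraction of the values of a Pareto potential on $\Z$. They found that complete localisation survives for $\alpha\ge2$. For $\alpha\in(1,2)$, with positive probability, two mirror sites share the mass in a random proportion. Their analysis uses the uniqueness of shortest paths on $\Z$, and leaves the following question open.
\begin{quote}
\emph{For which $d\ge2$ and $\alpha$ does partial duplication destroy complete localisation, and how is the mass then shared?}
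\end{quote}
We answer it for all parameters for which the solution exists.

\subsection{Earlier work}
The mathematical study of localisation in the PAM goes back to \cite{GM}; see \cite{K} for a survey. For i.i.d.\ Pareto potential, the growth of $U(t)$ was found in \cite{HMS} and complete localisation was proved in \cite{KLMS}. The sequel \cite{MPS2} to \cite{MPS1} lets the duplication probability tend to one, again for $d=1$, and names $d\ge2$ as an open problem.

The closest result in higher dimensions is due to Sidorova \cite{S}. For i.i.d.\ Pareto potential with $d\ge2$ and $\alpha\in(d,2d)$, she determines $U(t)$ up to a factor $1+o(1)$, by showing that only shortest paths matter and that the potential along them averages out like a polymer in weak disorder. That paper does not treat duplicated potentials for $d\ge2$, but the mechanism behind Theorem~\ref{t:weak} below for $\alpha<2d$ is already there. Its method stops at $\alpha=2d$, and all the transitions that we find lie beyond that value. Other ideas that we borrow are credited in Section~\ref{s:outline}.

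\subsection{The PAM with partially duplicated potential}
Fix $d\ge2$, $\alpha>d$ and $p\in(0,1)$. Let $\sigma:\Z^d\to\Z^d$ change the sign of the first coordinate and of a fixed, possibly empty, set of other coordinates. This covers both reflection in a coordinate plane and the map $z\mapsto-z$. We call the sets $\{z,\sigma z\}$ \emph{orbits}.

Every $\xi(z)$ has the Pareto distribution function $F(x)=1-x^{-\alpha}$, $x\ge1$, and distinct orbits are independent. An orbit of two sites is \emph{duplicated} with probability $p$, in which case both sites receive the same value. Otherwise they receive independent values. Let $D$ be the union of the duplicated orbits, and write $\Prob$ and $\E$ for probability and expectation. Since $\alpha>d$, the solution exists and is given by the Feynman--Kac formula \cite{GM}
\[
u(t,z)=\mathbb E\Big[\exp\Big\{\int_0^t\xi(X_s)\,ds\Big\}\one\{X_t=z\}\Big],
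\]
where $X$ is the random walk with generator $\Delta$ started at the origin.

\subsection{The phase transitions in the model}
Put $\rho=d/(\alpha-d)$ and
\[
a_t=\Big(\frac t{\log t}\Big)^{\rho},\qquad r_t=\Big(\frac t{\log t}\Big)^{\rho+1},\qquad \Psi_t(z)=\xi(z)-\frac{\rho|z|\log t}{t}.
\]
This is the linearised form of the penalisation functional, also used in \cite[Appendix A]{MPS1} and \cite{S}. Almost surely its set of maximisers $\Omega_t$ is a single site outside $D$ or a duplicated orbit. Let $Z_t$ be the lexicographically largest element of $\Omega_t$, and let $\cR_t=u(t,Z_t)/u(t,\sigma Z_t)$.

Write $B(z,r)=\{x\in\Z^d:|x-z|\le r\}$. Let $\kappa\ge0$ be the integer with
\[
(2\kappa+1)d\le\alpha<(2\kappa+3)d,
\]
and define the events $\fD_t=\{Z_t\in D\}$ and $\fD_t^*=\{B(Z_t,\kappa)\subset D\}$.

\begin{theorem}[Localisation of the model]\label{t:loc}
As $t\to\infty$, $U(t)^{-1}\sum_{z\in\Omega_t}u(t,z)\to1$ in probability. Moreover,
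\[
\Prob(\fD_t)\to\frac p{2-p}\qquad\text{and}\qquad\Prob(\fD_t^*)\to\frac{p^{|B(0,\kappa)|}}{2-p}.
\]
\end{theorem}

The next three theorems describe how the mass is divided within $\Omega_t$.

\begin{theorem}[Equal splitting]\label{t:weak}
Let $d\ge3$, or $d=2$ and $\alpha<8$. Conditionally on $\fD_t^*$, $\cR_t\to1$ in probability.
\end{theorem}

\begin{theorem}[The critical case]\label{t:crit}
Let $d=2$ and $\alpha=8$. Conditionally on $\fD_t^*$, $\cR_t$ converges in law to a random variable $\Upsilon$ with positive density on $(0,\infty)$. It is a ratio of two continuum directed polymer partition functions whose white noises have correlation $p$, and is constructed in Section~\ref{s:ups}.
\end{theorem}

\begin{theorem}[Complete localisation]\label{t:strong}
\leavevmode
\begin{enumerate}
\item[(i)] For all $d\ge2$ and $\alpha>d$, conditionally on the complement of $\fD_t^*$, $|\log\cR_t|\to\infty$ in probability.
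\item[(ii)] If $d=2$ and $\alpha>8$, then $|\log\cR_t|\to\infty$ in probability.
\end{enumerate}
\end{theorem}

\begin{remark}
Together with \cite{MPS1}, this shows that the model completely localises if and only if $d=1$ and $\alpha\ge2$, or $d=2$ and $\alpha>8$. None of the thresholds depends on $p$. The critical point is localised for $d=1$ but delocalised for $d=2$.
\end{remark}

\begin{remark}
For $d=2$ the limiting probability of delocalisation is $p/(2-p)$ on $(2,6)$, $p^5/(2-p)$ on $[6,8]$, and zero beyond. For $d\ge3$ it is a positive step function of $\alpha$ with infinitely many jumps.
\end{remark}

\subsection{Heuristics for the phase transitions}
Let $n=|Z_t|$ and $\beta=1/\xi(Z_t)$, so that $\beta\approx n^{-d/\alpha}$. Two effects can distinguish $Z_t$ from its mirror image.

\subsubsection{The potential near the peak}
A non-duplicated site at distance $j$ from $Z_t$ separates the two local principal eigenvalues by about $\beta^{2j}$. This changes $\log\cR_t$ by about $t\beta^{2j}$, which diverges exactly when $j\le\kappa$.

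\subsubsection{The potential on the way to the peak}
The paths from the origin to $Z_t$ form an almost directed polymer of length $n$ at inverse temperature $\beta$. Two independent such paths meet about $n$ times if $d=1$, about $\sqrt n$ times if $d=2$, and $O(\log n)$ times if $d\ge3$. The disorder matters once $\beta^2$ times this number is of order one. This gives $\alpha=2$ for $d=1$, $\alpha=8$ for $d=2$, and no threshold for $d\ge3$.

\subsection{Future work}
For $d=2$ and $\alpha>8$ we do not determine the order of $\log\cR_t$. Kardar--Parisi--Zhang scaling suggests $(\beta^4n)^{1/3}$. We also do not treat duplication probabilities that tend to one, as in \cite{MPS2}.

\section{Outline of proof}\label{s:outline}
We fix $\eta\in(0,1/2)$, and let $\eta\to0$ only after $t\to\infty$. Unless stated otherwise, the constants $c,C>0$ depend only on $d,\alpha,p,\eta$.

\smallskip
\textbf{Step 1: Reduction to a Green's function.}
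Let $\cE_t$ be the event that the following hold.
\begin{enumerate}
\item[(E1)] $\min_i|Z_{t,i}|\ge\eta|Z_t|$, $\ \eta r_t\le|Z_t|\le r_t/\eta$, and $\eta a_t\le\Psi_t(Z_t)\le\xi(Z_t)\le a_t/\eta$.
\item[(E2)] If $x\notin\Omega_t$ then $\Psi_t(x)\le\Psi_t(Z_t)-\eta a_t$. If also $|x|\le(1+\eta)|Z_t|$ then $\xi(x)\le(1-\eta)\xi(Z_t)$.
\item[(E3)] $\xi(x)\le a_t/\eta+\rho a_t|x|/(2r_t)$ for all $x$.
\end{enumerate}
For large $\lambda$, put $\beta=1/\lambda$ and
\[
w(x)=\big(1-\min\{\beta\xi(x),1-\eta\}\big)^{-1}\in[1,1/\eta].
\]
For a nearest-neighbour path $\gamma=(\gamma_0,\dots,\gamma_{|\gamma|})$ let $w(\gamma)=\prod_{i<|\gamma|}w(\gamma_i)$, and call $\beta^{|\gamma|}w(\gamma)$ its \emph{weight}. Let $G(x,y)=G_\lambda(x,y)$ be the total weight of the paths from $x$ to $y$.

In Section~\ref{s:paths} we express $u(t,z)$, $z\in\Omega_t$, through a local eigenvalue $\lambda$ and $G_\lambda(0,z)$. The eigenfunction argument follows \cite{GKM,KLMS}, and $\kappa$ is an analogue of the radius of influence of \cite{FM}. Under (E1), if $\lambda\asymp\xi(Z_t)$ and $n=|Z_t|$, then
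\begin{equation}\label{e:scales}
n\asymp\lambda^{\alpha/d},\qquad t\asymp\lambda^{\alpha/d-1}\log\lambda,\qquad\beta n\asymp t/\log t.
\end{equation}

\smallskip
\textbf{Step 2: Renewal structure.}
For $\alpha>2d$ typical paths make many backward steps. In Section~\ref{s:ren} we cut them into independent pieces, as is done for stretched polymers (see \cite{IV}), and prove estimates that are uniform as $\lambda\to\infty$.

\smallskip
\textbf{Step 3: Weak and critical disorder.}
In Section~\ref{s:weak} a second moment bound gives Theorem~\ref{t:weak}. A chaos expansion, by the method of \cite{AKQ,CSZ}, gives Theorem~\ref{t:crit}.

\smallskip
\textbf{Step 4: Strong disorder.}
In Section~\ref{s:strong} we show that $\log G(0,z)$ is not concentrated on any bounded interval. We use a Gaussian shift of the potential, as in \cite{DEP,El}; see also \cite{NP}. As $\beta$ is polynomially small, the shift must be confined to a narrow region that contains the polymer.

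To find this region we prove that the quenched free energy is within $O(\beta^4)$ per step of the annealed one, which for directed polymers is the known order \cite{L,N}. A dyadic argument in the spirit of \cite{Ne} then shows that at distance $2^{-j}n$ from the origin the polymer lies in a cone of angle $O(j\beta^2)$. This suffices because $\sum1/j$ diverges.

\section{Preliminaries}

\subsection{Asymptotic properties of the potential}
Write $\bar z=(|z_1|,\dots,|z_d|)$.

\begin{lemma}\label{l:pp}
We have $\Prob(\fD_t)\to p/(2-p)$ and $\lim_{\eta\to0}\liminf_{t\to\infty}\Prob(\cE_t)=1$. The pair $(\bar Z_t/r_t,\xi(Z_t)/a_t)$ converges in law and is asymptotically independent of $\fD_t$. For $d=2$ and $\alpha=8$ its limit has density
\begin{equation}\label{e:dens}
16(2-p)y^{-9}\exp\big\{-\tfrac37(2-p)(y-|x|/3)^{-6}\big\}\one\{y>|x|/3\},\qquad x\in(0,\infty)^2.
\end{equation}
\end{lemma}

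\begin{proof}
We use the point process method of \cite{HMS}. Form one process from the points $(x,y)=(\bar z/r_t,\xi(z)/a_t)$, taking one point for each duplicated orbit, and a second from the sites outside $D$. Note that $\Psi_t(z)=a_t(y-\rho|x|)$. Let $\mathfrak m=dx\otimes\alpha y^{-\alpha-1}dy$ on $(0,\infty)^{d+1}$.

For $s>0$ the set $\{y-\rho|x|>s\}$ has $\mathfrak m$-measure $c's^{d-\alpha}<\infty$, where $c'=3/14$ if $d=2$ and $\alpha=8$. Orbits contribute to this set independently, each with probability $O(r_t^{-d})$, and double contributions are negligible. Since $r_t^d=a_t^\alpha$, the two processes converge on this set to independent Poisson processes with intensities $2^{d-1}p\,\mathfrak m$ and $2^d(1-p)\mathfrak m$.

In the limit, the two largest values of $y-\rho|x|$ are positive and distinct. The maximiser belongs to the first process with probability $p/(2-p)$, independently of its location. This gives the convergence statements, and shows that (E1) and the first part of (E2) are likely for small $\eta$. The second part of (E2) is then also likely, because for $|x|\le(1+\eta)|Z_t|$
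\[
\xi(Z_t)-\xi(x)\ge\Psi_t(Z_t)-\Psi_t(x)-\rho\eta a_t|Z_t|/r_t.
\]
By a union bound, (E3) fails with probability at most a constant times $\eta^{\alpha-d}$.
\end{proof}

Call a family of laws for $(\xi,D)$ \emph{mild} if their densities with respect to $\Prob$ are bounded by $C$ and if, on any set of $o(a_t^\alpha)$ sites, they are within $o(1)$ of $\Prob$ in total variation.

\begin{lemma}\label{l:mild}
The laws $\Prob(\,\cdot\mid\Psi_t(x)<s\ \forall x\in S)$, where $s\ge\eta a_t$ and $S$ is a union of orbits, are mild.
\end{lemma}

\begin{proof}
The orbits remain independent. The orbit of $x$ violates the condition with probability at most $2(s+\rho a_t|x|/r_t)^{-\alpha}=O(a_t^{-\alpha})$, and these bounds sum to $O(1)$.
\end{proof}

Given $Z_t=z\in D$ and a value of $\xi(z)$ consistent with (E1), the other orbits have a law of this form. In particular, the values and duplication marks at a bounded distance from $z$ asymptotically have their unconditioned law.

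\subsection{Deterministic bounds on the Green's function}
Let $\mu$ be the probability measure on paths from $0$ to $z$ that is proportional to the weight. Let $\ell(x)$ be the number of $i<|\gamma|$ with $\gamma_i=x$.

\begin{lemma}\label{l:det}
Let $\lambda\to\infty$ and $n=|z|\to\infty$ with $|z_1|\ge\eta n$. The following hold uniformly over all $w$ with values in $[1,1/\eta]$.
\begin{enumerate}
\item[(i)] $G(0,z)\ge\beta^n$ and $G(x,x)=1+O(\beta)$. For fixed $\varepsilon>0$, the sum of $|\gamma|\beta^{|\gamma|}w(\gamma)$ over paths from $0$ longer than $(1+\varepsilon)n$ is $o(\beta^n)$.
\item[(ii)] $\partial\log G(0,z)/\partial\log w(x)=\mu[\ell(x)]$. This is at most $2$ for all $x$, and is $o(1)$ for $x\in\{z,\sigma z\}$.
\end{enumerate}
Moreover, $\lambda\mapsto\log G_\lambda(0,z)$ has derivative $O(\beta n)$.
\end{lemma}

\begin{proof}
The paths of length $k$ from a given site have total weight at most $(2d\beta/\eta)^k$, which gives (i). Splitting at the first visit to $x$ shows that $G(0,x)G(x,z)\le G(x,x)G(0,z)$. Hence $\mu[\ell(x)]\le G(x,x)-\one\{x=z\}$. A path to $z$ through $\sigma z$ has length at least $(1+2\eta)n$, so (i) completes the proof of (ii). Finally, $|\partial_\lambda\log(\beta w(x))|\le\beta/\eta$, and $\mu[|\gamma|]\le2n$ by (i).
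\end{proof}

\section{Significant paths}\label{s:paths}

\subsection{Reduction to the Green's function}
Let $\lambda_z$ be the top eigenvalue of $\Delta+2d+\xi$ on $B(z,\kappa+1)$ with zero boundary conditions.

\begin{prop}\label{p:red}
Uniformly on $\cE_t$, we have $\sum_{x\notin\Omega_t}u(t,x)=o(U(t))$ and
\[
u(t,z)=(1+o(1))\,e^{t(\lambda_z-2d)}G_{\lambda_z}(0,z),\qquad z\in\Omega_t.
\]
\end{prop}

\begin{proof}
Fix $z\in\Omega_t$, and let $n=|z|$ and $B_z=B(0,(1+\eta)n)\setminus(\Omega_t\setminus\{z\})$. Let $u_z(t,x)$ be the contribution to $u(t,x)$ of the trajectories that stay in $B_z$ and visit $z$. By (E1), this includes every trajectory that visits $z$ and makes at most $(1+\eta)n$ jumps.

Let $\lambda\in[\xi(z),\xi(z)+2d]$ be the top eigenvalue of $\Delta+2d+\xi$ on $B_z$. By (E2), $\beta w=(\lambda-\xi)^{-1}$ on $B_z\setminus\{z\}$. Let $f(x)$ be the total weight of the paths in $B_z$ from $x$ that end at their first visit to $z$. Then $f(z)=1$ and $\sum_{x\ne z}f(x)=O(\beta)$. Iterating the eigenvalue equation shows that $f$ is the top eigenfunction.

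Let $P_s=\exp\{s(\Delta+2d+\xi-\lambda)\}$ on $B_z$. The spectral theorem gives $\|f\|_2^{-2}\le P_s(z,z)\le1$. Symmetry and $P_sf=f$ give $P_s(z,x)\le f(x)$. Splitting at the first visit to $z$, we obtain $\sum_{x\ne z}u_z(t,x)=O(\beta)u_z(t,z)$ and
\[
u_z(t,z)=(1+O(\beta))\,e^{t(\lambda-2d)}\sum_\gamma\beta^{|\gamma|}w(\gamma)\,\mathbb P(T_\gamma\le t).
\]
Here $\gamma$ runs over the paths counted in $f(0)$, and $T_\gamma$ is a sum of independent exponential variables with rates $\lambda-\xi(\gamma_i)\ge\eta\lambda$, $i<|\gamma|$. If $|\gamma|\le(1+\eta)n$, then $T_\gamma$ has mean $O(t/\log t)$ by \eqref{e:scales}. By Markov's inequality and Lemma~\ref{l:det}(i), the sum is $(1+o(1))G_\lambda(0,z)$.

The eigenvalue equation at $z$ reads
\begin{equation}\label{e:loop}
\lambda=\xi(z)+\sum_\gamma\prod_{0<i<|\gamma|}\frac1{\lambda-\xi(\gamma_i)},
\end{equation}
where the sum is over loops in $B_z$ that start at $z$ and end at their first return. The same equation with loops in $B(z,\kappa+1)$ holds for $\lambda_z$. The sum decreases in $\lambda$, and loops that leave this ball have length at least $2\kappa+4$. Hence $0\le\lambda-\lambda_z\le C\beta^{2\kappa+3}=o(1/t)$. By Lemma~\ref{l:det} and \eqref{e:scales} we may replace $\lambda$ by $\lambda_z$. We also get $u_z(t,z)\ge\exp\{t\Psi_t(z)-o(ta_t)\}$.

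It remains to bound the contribution of the paths that miss $\Omega_t$ or are longer than $(1+\eta)n$. Put $c_0=\min\{\eta,\rho\eta^2\}$. Consider a path of length $k$ on which $\xi$ is largest at $x$. Bound $\xi$ along it by $\xi(x)$ and integrate over the holding times. This shows that it contributes at most
\[
\exp\{t\xi(x)+c_0ta_t/2\}\,(c_0a_t/2)^{-k}.
\]
There are $(2d)^k$ paths of length $k$, and $\log(c_0a_t/4d)\sim\rho\log t$. By (E3), for a large constant $K$ the paths with $k>Kr_t$ contribute at most $1$ in total. For the others,
\[
t\xi(x)-\rho k\log t\le t\Psi_t(z)-c_0ta_t.
\]
Indeed, if $x\notin\Omega_t$ this follows from $k\ge|x|$ and (E2), and otherwise from $k>(1+\eta)n$ and (E1). Their total contribution is at most $\exp\{t\Psi_t(z)-c_0ta_t/3\}$, which is negligible compared with each $u_z(t,z)$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{t:loc}}
Localisation on $\Omega_t$ and the limit of $\Prob(\fD_t)$ follow from Proposition~\ref{p:red} and Lemma~\ref{l:pp}. By Lemma~\ref{l:mild}, given $\fD_t$, $Z_t$ and $\xi(Z_t)$, the other $|B(0,\kappa)|-1$ sites of $B(Z_t,\kappa)$ all lie in $D$ with probability $p^{|B(0,\kappa)|-1}+o(1)$. \qed

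\smallskip
It follows that $\cR_t\to\infty$ in probability on the complement of $\fD_t$. From now on we work on $\fD_t$.

\subsection{The two eigenvalues}
Write $z=Z_t$, $\lambda^+=\lambda_z$ and $\lambda^-=\lambda_{\sigma z}$.

\begin{lemma}\label{l:eig}
In probability, $t|\lambda^+-\lambda^-|$ tends to zero on $\cE_t\cap\fD_t^*$ and to infinity on $\cE_t\cap\fD_t\setminus\fD_t^*$.
\end{lemma}

\begin{proof}
Let $j$ be the minimum of $\kappa+1$ and the distance from $z$ to $\Z^d\setminus D$. Compare the sums in \eqref{e:loop} for $z$ and $\sigma z$ at $\lambda=\lambda^+$. Loops that do not reach distance $j$ cancel, and loops longer than $2j$ contribute $O(\beta^{2j+1})$. Each remaining loop visits exactly one site $z+x$ with $|x|=j$, and does so once. There are $N(x)^2$ such loops, where $N(x)$ is the number of shortest paths from $0$ to $x$.

The values of $\xi$ at the neighbouring sites are tight by Lemma~\ref{l:mild}, and both sums have derivative $O(\beta^2)$ in $\lambda$. Therefore
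\[
\lambda^+-\lambda^-=\beta^{2j}\Big(\sum_{|x|=j}N(x)^2\big[\xi(z+x)-\xi(\sigma(z+x))\big]+o(1)\Big)
\]
in probability. The sum is tight, and given $j\le\kappa$ it converges to a law without atoms. Finally, $t\beta^{2j}\asymp\lambda^{\alpha/d-1-2j}\log\lambda$ tends to infinity for $j\le\kappa$ and to zero for $j=\kappa+1$.
\end{proof}

Let $\mathcal N_t=B(z,\kappa+1)\cup B(\sigma z,\kappa+1)$, and let $\mathcal F_t$ be generated by $Z_t$ and the restriction of $(\xi,D)$ to $\mathcal N_t$. Resample $(\xi,D)$ on $\mathcal N_t$ from its unconditioned law, and let $G'$ be the resulting Green's function. On the $\mathcal F_t$-measurable event that $\fD_t$ and (E1) hold, $z$ and $\lambda^\pm$ are $\mathcal F_t$-measurable, and the resampled potential has a mild law given $\mathcal F_t$.

Resampling changes $\log w$ by $O(1)$ at $z$ and $\sigma z$, and by $o(1)$ in probability elsewhere in $\mathcal N_t$. So Lemma~\ref{l:det} and Proposition~\ref{p:red} give, in probability on $\cE_t\cap\fD_t$,
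\begin{align}
\log\cR_t&=t(\lambda^+-\lambda^-)+\log\frac{G'_{\lambda^+}(0,z)}{G'_{\lambda^-}(0,\sigma z)}+o(1)\label{e:R1}\\
&=(1+o(1))\,t(\lambda^+-\lambda^-)+\log\frac{G'_{\lambda^+}(0,z)}{G'_{\lambda^+}(0,\sigma z)}+o(1).\label{e:R2}
\end{align}

It now suffices to study $G$ along arbitrary deterministic sequences with
\begin{equation}\label{e:regime}
\lambda\to\infty,\qquad n=|z|\asymp\lambda^{\alpha/d},\qquad\min_iz_i\ge\eta n.
\end{equation}
Taking the $z_i$ positive loses nothing, because sign changes commute with $\sigma$ and preserve the law of $\xi$. Note that $\xi\circ\sigma$ has the law of $\xi$, and that $G(0,\sigma z)$ equals $G(0,z)$ computed with the potential $\xi\circ\sigma$.

\section{Renewal analysis}\label{s:ren}
The orthant $\cO=\{x:x_i\ge0\ \forall i\}$ contains at most one site of each orbit. Hence there is an i.i.d.\ field $\xi^0$ on $\Z^d$ that agrees with $\xi$ on $\cO$. Define $w^0$ and $G^0$ from $\xi^0$.

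\subsection{Pieces}
Call $h(x)=\sum_ix_i$ the \emph{height} of $x$. Let $b=b(\gamma)$ be the number of steps of $\gamma$ that lower the height. A path from $x$ to $y$ has length $h(y-x)+2b$. A \emph{cut} of this path is a height $j\in(h(x),h(y)]$ such that no step goes from height $j$ to height $j-1$.

The path is a \emph{bridge} if $h(x)\le h(\gamma_i)<h(y)$ for all $i<|\gamma|$. It is a \emph{piece} if in addition $h(y)$ is its only cut. Every bridge is uniquely a concatenation of pieces, and their weights depend on disjoint ranges of heights. Each height that is not a cut requires a backward step, so a piece has length at most $3b+1$. The pieces with $b=0$ are the unit steps $e_1,\dots,e_d$.

Put $b_0=\lceil\alpha(d+2)\rceil$ and $R=3b_0+1$. A piece is \emph{short} if $b\le b_0$, and a bridge is short if all its pieces are. A short bridge makes at most $R$ visits to each height.

We have $0\le w-1\le\beta\xi/\eta$, and $\xi$ has finite variance because $\alpha>2$. Hence $\bar w=\E w(0)=1+O(\beta)$. For $0\le k\le R$, the variables $\hat w_k(x)=w^0(x)^k/\E[w^0(x)^k]$ satisfy
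\begin{equation}\label{e:what}
\hat w_k(x)\ge1-C\beta,\qquad\E(\hat w_k(x)-1)^2\le C\beta^2.
\end{equation}

Given $q\in[\eta/8,1]^d$, define $\theta\in\R^d$ by $e^{\theta_i}=\lambda q_i/\bar w$. For a path from $x$ to $y$ let
\[
\pi(\gamma)=e^{\theta\cdot(y-x)}\beta^{|\gamma|}\,\E w^0(\gamma).
\]
The step $e_i$ has $\pi=q_i$. For each $b\ge1$,
\begin{equation}\label{e:mass}
\pi\{\gamma:\gamma_0=0,\ b(\gamma)=b,\ |\gamma|\le3b+1\}\le(C\beta^2)^b.
\end{equation}

Fix a direction $v\in\R^d$ with $h(v)=1$ and all $v_i\ge\eta/4$. Let $M(q)$ be the $\pi$-mass of the short non-unit pieces from $0$, and let $V(q)$ be the $\pi$-integral of their displacement. Both are $O(\beta^2)$. By Brouwer's theorem, the map
\[
q\mapsto\big(1-M(q)+h(V(q))\big)v-V(q)
\]
has a fixed point $q=v+O(\beta^2)$. We choose this $q$. Then $\pi$ is a probability measure on short pieces, and its mean displacement is parallel to $v$.

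Concatenate i.i.d.\ pieces with this law, starting at $0$, and call their endpoints, including $0$, \emph{renewal points}. Let $H(x)$ be the probability that $x$ is a renewal point. For $x\neq0$ this is the $\pi$-mass of the short bridges from $0$ to $x$.

Let $x^\perp\in\R^{d-1}$ consist of the first $d-1$ coordinates of $x-h(x)v$. Write $\hat G(x,y)=e^{\theta\cdot(y-x)}G(x,y)$, and likewise for other sums of weights. All the estimates below are uniform in $v$.

\begin{lemma}\label{l:llt}
We have $H(x)\le C(1+h(x))^{-(d-1)/2}$ for $h(x)\ge0$. As $\lambda\to\infty$ and $k=h(x)\to\infty$,
\[
k^{(d-1)/2}H(x)=g_v(x^\perp/\sqrt k)+o(1)
\]
uniformly in $x$, where $g_v$ is the centred Gaussian density with covariance $(v_i\delta_{ij}-v_iv_j)_{i,j<d}$. Moreover, $\sum_{h(x)=k}|x^\perp|^2H(x)\le Ck$.
\end{lemma}

\begin{proof}
Condition on which pieces are unit steps and on the shapes of the others. The unit steps are then i.i.d.\ with law $q/h(q)=v+O(\beta^2)$. Let $T\le k$ be the number of pieces needed to reach height at least $k$, and let $N$ be the number of unit steps among them.

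A piece is non-unit with probability $O(\beta^2)$. So $k-N$ is dominated by $R$ times a binomial variable with parameters $k$ and $C\beta^2$. Thus $N\ge k/2$ except with probability $e^{-ck}$, and $N/k\to1$ in probability. Also, there is a renewal point at height $k$ with probability $1-O(\beta^2)$.

Let $Y_i$ be the conditional mean of the $\perp$-displacement of the $i$th piece. The $Y_i$ are i.i.d.\ and centred, with variance $O(\beta^2)$. By Wald's identity, $\sum_{i\le T}Y_i=o(\sqrt k)$ in probability. The first two claims now follow by applying the local limit theorem for the multinomial distribution to the $N$ unit steps. The third is Wald's identity for the unconditioned $\perp$-displacements.
\end{proof}

\subsection{Paths that are not short bridges}

\begin{lemma}\label{l:all}
If $h(x)\le\lambda^\alpha$, then
\begin{equation}\label{e:all}
H(x)\le\E\hat G^0(0,x)\le H(x)+C\beta^2(1+h(x)_+)^{-(d-1)/2}.
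\end{equation}
There is a constant $C_1$ such that, for all $x$ and all $s\in\R^{d-1}$ with $\beta^2\le|s|\le1$,
\begin{equation}\label{e:chern}
H(x)\le\E\hat G^0(0,x)\le2\exp\{-s\cdot x^\perp+C_1|s|^2h(x)\}.
\end{equation}
\end{lemma}

\begin{proof}
Call a path \emph{exceptional} if $b\ge1$ and its length is at most $3b+1$. Split an arbitrary path from $0$ to $x$ on arrival at each of its cuts. This writes it as a concatenation of pieces, possibly preceded by one exceptional path and possibly followed by another. The parts occupy disjoint ranges of heights, so $\pi$ factorises over them.

By \eqref{e:mass}, the pieces that are not short have mass at most $C\beta^{2b_0+2}$. The short bridges that gain height at most $\lambda^\alpha$, together with the empty path, have mass at most $\lambda^\alpha+1$. Hence the concatenations that gain height at most $\lambda^\alpha$ and contain a piece that is not short have mass at most
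\[
\sum_{k\ge1}(\lambda^\alpha+1)^{k+1}(C\beta^{2b_0+2})^k\le C\beta^2\lambda^{-\alpha d}.
\]
The exceptional paths have mass $O(\beta^2)$, even after multiplication by any fixed exponential of their length. Together with Lemma~\ref{l:llt} and the inequality $1+h(x)_+\le(1+h(x-y)_+)(1+|y|)$, this gives \eqref{e:all}.

For \eqref{e:chern}, multiply the mass of each part with displacement $y$ by $\exp\{s\cdot y^\perp-C_1|s|^2h(y)\}$. For short pieces, $y^\perp$ is bounded and centred and $h(y)\ge1$. So for large $C_1$ their mass becomes at most $e^{-|s|^2}\le1-\beta^4/2$. The other pieces have mass $O(\beta^6)$, and so all the pieces together form a sub-probability measure. The corresponding walk has increasing height, and hence visits any site with probability at most one. The exceptional parts contribute a factor $1+O(\beta^2)$.
\end{proof}

For $\zeta\in\cO$, let $G^*(0,\zeta)$ be the total weight of the paths from $0$ to $\zeta$ whose penultimate site is outside $\cO$.

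\begin{lemma}\label{l:exit}
There is $c>0$ such that $\E\sum_{\zeta\in\cO}e^{c|\zeta|}\hat G^*(0,\zeta)\le C\beta$. The same holds with $\xi^0$ in place of $\xi$.
\end{lemma}

\begin{proof}
Before its last step, such a path visits a site at each distance $0,\dots,|\zeta|-1$ from the origin. These sites lie in distinct orbits, so $\E w(\gamma)\le\bar w^{|\zeta|}\eta^{-2b}$. Hence the contribution of the path is at most a product over its steps, in which $e_j$ counts $e^cq_j$ and $-e_j$ counts $\beta^2/(\eta^2q_j)$.

If the last step is $e_i$, then $\zeta_i=0$. So the steps $e_i$ and $-e_i$ are equally many, and we may let each of them count $C\beta$ instead. The counts of the $2d$ possible steps then sum to at most $e^c(1-q_i)+C\beta$, which is bounded away from one for small $c$. Summing over all sequences of steps, and keeping the factor $C\beta$ from the last step, gives the claim.
\end{proof}

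\subsection{Second moments}
Let $y\in\cO$ have $m=|y|$ large and all $y_i\ge\eta m/4$, and take $v=y/m$. Then $H(y)\ge cm^{-(d-1)/2}$ by Lemma~\ref{l:llt}. Let $\bP_y$ be the law of the walk up to $y$, conditioned on $y$ being a renewal point. It is proportional to $\beta^{|\gamma|}\E w^0(\gamma)$ on short bridges from $0$ to $y$. Define
\[
W_j=\bE_y\prod_{x:h(x)<j}\hat w_{\ell(x)}(x),\qquad\Lambda_j=\sum_{i=1}^ji^{-(d-1)/2}.
\]
The process $(W_j)$ is a martingale of mean one as $\xi^0$ is revealed height by height. The short bridges from $0$ to $y$ contribute exactly $H(y)W_m$ to $\hat G^0(0,y)$.

For a finite set $A$, write $A\subset\gamma$ if $\ell(x)\ge1$ for all $x\in A$. Let
\[
W^A=\bE_y\Big[\one\{A\subset\gamma\}\prod_{x\in A}(\hat w_{\ell(x)}(x)-1)\Big].
\]
Then $W_j$ is the sum of $W^A$ over the sets $A$ with all heights below $j$. The $W^A$ are orthogonal, and \eqref{e:what} gives
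\begin{equation}\label{e:WA}
\|W^A\|_2\le(C\beta)^{|A|}\,\bP_y(A\subset\gamma).
\end{equation}

\begin{lemma}\label{l:var}
Let $0=h_0\le h_1\le\dots\le h_k<h_{k+1}=m$ with $k\ge1$. The maximum of $\bP_y(A\subset\gamma)$ and the sum of $\bP_y(A\subset\gamma)^2$, over sets $A$ of $k$ sites with heights $h_1,\dots,h_k$, are both at most
\begin{equation}\label{e:kpt}
C^km^{(d-1)/2}\prod_{i=0}^k(1+h_{i+1}-h_i)^{-(d-1)/2}.
\end{equation}
Consequently, $\mathrm{Var}\,W_j\le C\beta^2\Lambda_j$ whenever $j\le m$ and $\beta^2\Lambda_j\le c$.
\end{lemma}

\begin{proof}
If $A\subset\gamma$, there are renewal points $y_1,\dots,y_k$, in order and not necessarily distinct, within distance $R$ of the respective sites of $A$. There are at most $C^k$ choices for them. Each has probability $H(y)^{-1}\prod_{i=0}^kH(y_{i+1}-y_i)$, where $y_0=0$ and $y_{k+1}=y$. Lemma~\ref{l:llt} now bounds the maximum. The bound on the sum follows because $\sum_A\bP_y(A\subset\gamma)\le R^k$.

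Now sum \eqref{e:kpt} over heights below $j$. If $j\le m/2$, the last gap is at least $m/2$, and the sum is at most $(C\Lambda_j)^k$. If $j>m/2$, one of the $k+1$ gaps is at least $m/(k+1)$, and summing over the other gaps gives the same bound. By \eqref{e:WA}, $\mathrm{Var}\,W_j\le\sum_{k\ge1}(C\beta^2\Lambda_j)^k$.
\end{proof}

\section{Fluctuation theory in the case $d\ge3$ or $\alpha\le8$}\label{s:weak}
Assume \eqref{e:regime} and take $y=z$ above. Write $W^+=W_n$, and let $W^-$ be the same variable built from $\xi\circ\sigma$.

\begin{lemma}\label{l:GW}
Let $\bar G=e^{-\theta\cdot z}H(z)$. Then $G(0,z)/\bar G-W^+$ and $G(0,\sigma z)/\bar G-W^-$ tend to zero in probability.
\end{lemma}

\begin{proof}
By symmetry we need only prove the first claim. By \eqref{e:all}, the non-negative variable $\hat G^0(0,z)/H(z)-W^+$ has mean $O(\beta^2)$.

The sums $G(0,z)$ and $G^0(0,z)$ differ only on paths that leave $\cO$. Split such a path where it last enters $\cO$. In either potential, the contribution of these paths to $\hat G(0,z)$ is at most
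\[
\Big(\sum_{\zeta\in\cO}e^{c|\zeta|}\hat G^*(0,\zeta)\Big)\Big(\sum_{\zeta\in\cO}e^{-c|\zeta|}\hat G^0(\zeta,z)\Big).
\]
The first factor has mean $O(\beta)$ by Lemma~\ref{l:exit}. The second has mean $O(H(z))$ by \eqref{e:all} and Lemma~\ref{l:llt}. So the product is $o(H(z))$ in probability.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{t:weak}}
If $d\ge3$, then $\beta^2\Lambda_n=O(\beta^2\log\lambda)$. If $d=2$, then $\beta^2\Lambda_n\asymp\lambda^{\alpha/4-2}$. In both cases of the theorem $\beta^2\Lambda_n\to0$. By Lemmas~\ref{l:var} and~\ref{l:GW}, $G(0,z)/G(0,\sigma z)\to1$ in probability, and this remains true under mild laws. The theorem follows from \eqref{e:R2} and Lemma~\ref{l:eig}. \qed

\subsection{An explicit construction of the limiting random variable}\label{s:ups}
Let $\psi_k(\tau,\chi)$ be the joint density, at $\chi\in\R^k$, of a standard Brownian bridge on $[0,1]$ at times $\tau_1<\dots<\tau_k$. For a white noise $\cW$ on $[0,1]\times\R$ and $\hat\beta>0$, define
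\[
\cZ_{\hat\beta}(\cW)=1+\sum_{k\ge1}\hat\beta^k\int_{0<\tau_1<\dots<\tau_k<1}\int_{\R^k}\psi_k(\tau,\chi)\prod_{i=1}^k\cW(d\tau_i\,d\chi_i).
\]
The series converges in $L^2$ \cite{AKQ}. It is the solution at $(1,0)$ of $\partial_\tau Z=\frac12\partial_\chi^2Z+\hat\beta Z\cW$ started from a Dirac mass at $0$, divided by its mean. It is almost surely strictly positive \cite{MF}.

Let $\cW^+$ and $\cW^-$ be jointly Gaussian white noises with correlation $p$, and let $(X,Y)$ be independent of them with density \eqref{e:dens}. Set
\[
\hat\beta(x)^2=\frac4{147}\,\frac{|x|^{3/2}}{\sqrt{x_1x_2}},\qquad\Upsilon=\frac{\cZ_{\hat\beta(X/Y^4)}(\cW^+)}{\cZ_{\hat\beta(X/Y^4)}(\cW^-)}.
\]
The constant $4/147$ is the variance of $\xi(0)$ for $\alpha=8$.

\begin{lemma}\label{l:dens}
The variable $\Upsilon$ has a positive density on $(0,\infty)$.
\end{lemma}

\begin{proof}
Fix $\hat\beta$. We use the martingale representation of $\cZ$ from \cite{QRV}. Take an orthonormal basis $(f_i)$ of $L^2([0,1]\times\R)$ consisting of bounded continuous functions, with $f_1>0$. Let $N_i=\cW^+(f_i)$ and $A_i=\int_0^1f_i(\tau,\mathsf B_\tau)\,d\tau$, where $\mathsf B$ is a Brownian bridge. Projecting the series term by term gives
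\[
\E\big[\cZ_{\hat\beta}(\cW^+)\mid N_1,\dots,N_k\big]=\bE^{\mathsf B}\prod_{i\le k}e^{\hat\beta N_iA_i-\hat\beta^2A_i^2/2}.
\]
The law of $A_1$, weighted by the factors with $2\le i\le k$, is a measure-valued martingale on $[0,\|f_1\|_\infty]$. Its almost sure weak limit $\nu$ is a function of $(N_i)_{i\ge2}$. It has no atom at $0$, because its mean is dominated by the law of $A_1>0$. Thus
\[
\cZ_{\hat\beta}(\cW^+)=\int e^{\hat\beta N_1a-\hat\beta^2a^2/2}\,\nu(da),
\]
and $\nu\ne0$ by positivity. As a function of $N_1$, the right-hand side is an increasing diffeomorphism from $\R$ onto $(0,\infty)$. Given $\cW^-$ and $(N_i)_{i\ge2}$, the variable $N_1$ is Gaussian with variance $1-p^2>0$.
\end{proof}

\subsection{Convergence at the critical point}

\begin{prop}\label{p:crit}
Let $d=2$ and $\alpha=8$, and suppose that \eqref{e:regime} holds with $z/\lambda^4\to x^*$. Under $\Prob$, and under mild laws with $a_t\asymp\lambda$,
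\[
(W^+,W^-)\Rightarrow\big(\cZ_{\hat\beta(x^*)}(\cW^+),\cZ_{\hat\beta(x^*)}(\cW^-)\big).
\]
\end{prop}

\begin{proof}
Put $\Delta_n=\sqrt{v_1v_2n}$, and identify each site $x$ with the point $(h(x)/n,x^\perp/\Delta_n)$. Let $\omega(x)=\hat w_1(x)-1$. Note that $\beta^2\sqrt n\asymp1$.

By \eqref{e:WA} and \eqref{e:kpt}, and comparison with a Dirichlet integral (only $k\le Rn$ occur),
\[
\sum_{|A|=k}\|W^A\|_2^2\le(C\beta^2)^k\sqrt n\sum_{h_1\le\dots\le h_k}\prod_{i=0}^k(1+h_{i+1}-h_i)^{-1/2}\le\frac{C^k}{\Gamma((k+1)/2)}.
\]
So it suffices to treat finitely many $k$. Fix $k$, and call $A$ \emph{regular} if all $k+1$ gaps are at least $\delta n$ and $|x^\perp|\le K\Delta_n$ for all $x\in A$.

As the Dirichlet integral converges, the sets with a gap below $\delta n$ contribute arbitrarily little to the last sum when $\delta$ is small. For all other sets, $\bP_z(A\subset\gamma)\le C_\delta n^{-k/2}$. At each height in $[\delta n,(1-\delta)n]$, the bridge visits a site with $|x^\perp|>K\Delta_n$ with probability at most $C_\delta K^{-2}$. This follows from $H(z-x)\le C_\delta H(z)$ and the last claim of Lemma~\ref{l:llt}. So the remaining irregular sets contribute at most $C_{\delta,k}K^{-2}$.

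Let $A$ be regular. By the argument for \eqref{e:kpt}, the probability that $A\subset\gamma$ and some site of $A$ belongs to a non-unit piece is $O(\beta^2n^{-k/2})$. Otherwise, when $A\subset\gamma$, each site of $A$ is a renewal point followed by a unit step, and is visited once. By Lemma~\ref{l:llt}, this has probability $\Delta_n^{-k}(\psi_k(A)+o(1))$. Hence, uniformly over regular $A$,
\[
\Big\|W^A-\psi_k(A)\prod_{x\in A}\frac{\omega(x)}{\Delta_n}\Big\|_2=o(\beta^kn^{-k/2}).
\]
These errors are orthogonal and there are $O(n^{3k/2})$ of them, so their sum tends to zero in $L^2$.

On the regular region, approximate $\psi_k$ by a linear combination of indicators of products of $k$ rectangles with disjoint time intervals in $(0,1)$. The squared $L^2$ error is bounded by a Riemann sum for a constant times the squared $L^2$ error of the kernel. We conclude that $W^+$ is, up to an arbitrarily small $L^2$ error, a fixed polynomial in finitely many sums
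\[
\Delta_n^{-1}\sum_{x\in Q}\omega(x)
\]
over rectangles $Q$. The same polynomial in the variables $\hat\beta(x^*)\cW^+(Q)$ approximates $\cZ_{\hat\beta(x^*)}(\cW^+)$. The same statements hold for $W^-$.

The rectangle $Q$ contains $(1+o(1))|Q|n\Delta_n$ sites, all in the interior of $\cO$. By dominated convergence, $\lambda\omega(x)\to\xi(x)-\E\xi(0)$ in $L^2$. The pairs $(\xi(x),\xi(\sigma x))$ at these sites are i.i.d.\ with correlation $p$. Finally,
\[
\beta^2n\,\mathrm{Var}\,\xi(0)/\Delta_n\to\hat\beta(x^*)^2.
\]
By the central limit theorem, the sums for $\xi$ and for $\xi\circ\sigma$ converge jointly to $\hat\beta(x^*)\cW^\pm(Q)$. This proves the claim under $\Prob$.

Under a mild law, the approximation errors remain small because the density is bounded. The polynomials involve only $O(\lambda^6)=o(\lambda^\alpha)$ sites, so their limit law is unchanged.
\end{proof}

\subsection{Completion of the proofs of Theorems~\ref{t:crit} and~\ref{t:strong}(i)}
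Let $d=2$ and $\alpha=8$, so that $r_t=a_t^4$. Since $\lambda^+=\xi(Z_t)+O(1)$, Lemmas~\ref{l:pp} and~\ref{l:mild} show that $\bar Z_t/(\lambda^+)^4\Rightarrow X/Y^4$ conditionally on $\fD_t^*$. Apply Lemma~\ref{l:GW} and Proposition~\ref{p:crit} conditionally on $\mathcal F_t$. Then \eqref{e:R2} and Lemmas~\ref{l:eig} and~\ref{l:dens} give Theorem~\ref{t:crit}.

Whenever $d\ge3$ or $\alpha\le8$, we have shown that the logarithm on the right of \eqref{e:R2} is tight. So Lemma~\ref{l:eig} gives Theorem~\ref{t:strong}(i) in these cases. In the remaining case it follows from part (ii). \qed

\section{Fluctuation theory in the case $d=2$ and $\alpha>8$}\label{s:strong}
Assume \eqref{e:regime}. Now $n\asymp\lambda^{4+2\varepsilon}$ for some $\varepsilon>0$, and $x^\perp=x_1-v_1h(x)$ is a real number.

\subsection{A lower bound on the Green's function}

\begin{lemma}\label{l:low}
There is a constant $C_2$ with the following property. Let $y\in\cO$ satisfy $\lambda^{4+\varepsilon}\le m=|y|\le\lambda^\alpha$ and $y_1,y_2\ge\eta m/2$, and take $v=y/m$. Then
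\[
\Prob\big(\hat G(0,y)<e^{-C_2\beta^4m}\big)\le Ce^{-c\beta^4m}.
\]
\end{lemma}

\begin{proof}
Let $j_0=\lceil\beta^3m\rceil$ and $j_1=m-j_0$. Call a site with $j_0\le h(x)\le j_1+R$ \emph{good} if
\[
|x^\perp|\le\tfrac\eta4\min\{h(x),m-h(x)\},
\]
and \emph{bad} otherwise. If $x$ is good, then $x\in\cO$ and both coordinates of $y-x$ are at least $\eta|y-x|/4$.

A short bridge through a bad site has a renewal point $x'$ within distance $R$ of it, and each $x'$ has probability $H(x')H(y-x')/H(y)$. Apply \eqref{e:chern} with a small constant $|s|$ to whichever of $x'$ and $y-x'$ has the smaller height. A union bound shows that a bad site is visited with $\bP_y$-probability at most $e^{-2c_2j_0}$, for some $c_2>0$.

For $j_0\le j\le j_1$ define the martingale
\[
M_j=\bE_y\prod_{j_0\le h(x)<j}\hat w_{\ell(x)}(x).
\]
Let $M_j'$ be the same expectation restricted to paths that visit a bad site. By Doob's inequality, $\max_jM_j'\le e^{-c_2j_0}$ except with probability $e^{-c_2j_0}$. By \eqref{e:what}, $M_{j+1}\ge M_j/2$ always.

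Let $L=\lfloor c_1\lambda^4\rfloor$, with $c_1$ small. We claim that, given the potential below height $j$, on the event $\{M_j'\le M_j/4\}$,
\begin{equation}\label{e:stage}
M_i\ge M_j/4\ \text{ for all }j\le i\le\min\{j+L,j_1\},\quad\text{with probability at least }1/2.
\end{equation}
To see this, let $\nu$ be $\bP_y$ reweighted by the product that defines $M_j$, and normalised. Let $\mathsf Y$ be the first renewal point at height at least $j$. Under $\nu$, the site $\mathsf Y$ is good with probability at least $3/4$. Given the path up to $\mathsf Y$, the rest is a translate of a path with law $\bP_{y-\mathsf Y}$.

Write $W_i^{(x)}$ for the martingale of Lemma~\ref{l:var} for bridges from $x$ to $y$, run up to absolute height $i$, and equal to $1$ for $i\le h(x)$. By \eqref{e:what},
\[
M_i/M_j\ge(1-C\beta)^R\,\nu\big[\one\{\mathsf Y\text{ good}\}W_i^{(\mathsf Y)}\big].
\]
The last factor is a martingale in $i$ that starts from at least $3/4$. By Minkowski's inequality and Lemma~\ref{l:var}, its conditional variance after at most $L$ steps is at most $C\beta^2\sqrt L\le1/32$. By Kolmogorov's inequality it stays above $1/2$ with probability at least $1/2$. This proves \eqref{e:stage}.

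Now run $M$ in stages, starting at $j_0$. A stage that starts at $j$ ends at $\min\{j+L,j_1\}$, or earlier if $M$ falls below $M_j/4$. Each stage reduces $M$ by a factor of at most $8$. Let $N=4\lceil m/L\rceil\asymp\beta^4m$. Since $N=o(j_0)$, during the first $N$ stages we have $M\ge8^{-N}\ge4e^{-c_2j_0}$.

Call a stage starting at $j$ \emph{successful} if it ends at $\min\{j+L,j_1\}$, or if $M_j'>e^{-c_2j_0}$. By \eqref{e:stage}, each of the first $N$ stages is successful with conditional probability at least $1/2$. So at least $N/4$ of them are successful, except with probability $e^{-N/8}$. If also $\max_jM_j'\le e^{-c_2j_0}$, then these stages reach $j_1$, and $M_{j_1}-M_{j_1}'\ge8^{-N}/2$.

On a short bridge that avoids the bad sites, $\xi=\xi^0$ at all heights in $[j_0,j_1)$. At its at most $2Rj_0$ other sites we use $w\ge1$. This gives
\[
\hat G(0,y)\ge H(y)(1-C\beta)^{2Rj_0}\,8^{-N}/2\ge e^{-C_2\beta^4m},
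\]
since $\beta j_0\asymp\beta^4m\ge\lambda^\varepsilon\gg\log m$.
\end{proof}

\subsection{Confining the paths}
For a path from $0$ to $y$ and $k\le|y|$, let $X_k$ be its last site at distance $k$ from the origin. Fix $J\in\mathbb N$ and let $m_j=\lfloor2^{-j}n\rfloor$. In what follows $c$ and $C$ do not depend on $J$, although the rates of convergence may. For a constant $C_3$ and $1\le j\le J$, let
\[
T_j=\Big\{x\in\cO:\ m_j\le|x|<m_{j-1},\ \Big|\frac{x_1}{|x|}-\frac{z_1}n\Big|\le3C_3\,j\beta^2\Big\}.
\]

\begin{lemma}\label{l:tube}
There is $C_3$, independent of $J$, such that in probability
\[
\mu\big(X_k\in T_j\text{ for all }1\le j\le J\text{ and }m_j\le k<m_{j-1}\big)\to1.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{l:det}(i) we may discard paths longer than $2n$. By Markov's inequality and a union bound, with probability tending to one, each $G^0(x,x')$ and $G^*(0,x)$ with $x,x'\in B(0,2n)$ is at most $n^5$ times its mean. Call $y$ \emph{allowed} if $|y|=m_j$ for some $j<J$ and $y_1,y_2\ge\eta|y|/2$. With probability tending to one, the lower bound of Lemma~\ref{l:low} holds for all allowed $y$. We work on these two events.

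Fix an allowed $y$, and let $m=|y|$ and $v=y/m$. Fix $k\in[m/3,m)$. Consider the paths from $0$ to $y$ of length at most $2n$. Let $\zeta$ be the site at which such a path last enters $\cO$, with $\zeta=0$ if it never leaves. By Lemma~\ref{l:exit}, the parts of the paths up to $\zeta$ give a factor at most $Cn^5e^{-c|\zeta|}$ in $\hat G(0,y)$. After $\zeta$ we may use $G^0$, and we apply \eqref{e:chern} with $|s|=\beta^2$.

The paths with $|\zeta|>k$ thus contribute at most $n^Ce^{-cm/3+C_1\beta^4m}$ to $\hat G(0,y)$. If $|\zeta|\le k$, then $X_k$ lies in $\cO$ and is visited at or after $\zeta$. The paths of this kind with $|X_k^\perp|>C_3\beta^2m$ contribute at most
\[
Cn^5\sum_{\zeta,x}e^{-c|\zeta|}\hat G^0(\zeta,x)\hat G^0(x,y)\le n^C\sum_{\zeta,x}e^{-c|\zeta|-\beta^2|x^\perp-\zeta^\perp|+C_1\beta^4m}\le n^{C'}e^{(C_1-C_3)\beta^4m},
\]
where $x$ ranges over the possible values of $X_k$.

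Take $C_3=C_1+C_2+2$, and sum over $k$. Outside a set of paths of total weight at most $e^{-\beta^4m}G(0,y)$, we obtain
\begin{equation}\label{e:slope}
X_k\in\cO\quad\text{and}\quad\Big|\frac{(X_k)_1}k-\frac{y_1}m\Big|\le3C_3\beta^2\qquad\text{for all }k\in[m/3,m).
\end{equation}

Under $\mu$, given $X_{m_j}=y$, the path up to this last visit is distributed proportionally to weight among all paths from $0$ to $y$. It determines $X_k$ for $k<m_j$. Apply \eqref{e:slope} successively with $y=X_{m_0}=z,X_{m_1},\dots,X_{m_{J-1}}$. Each step changes the slope by at most $3C_3\beta^2$. Since $J\beta^2\to0$, all these sites are allowed, and the lemma follows.
\end{proof}

Let $\Phi$ be the standard normal distribution function and $\Xi=F^{-1}\circ\Phi$. The map $\Xi$ is smooth and increasing, and $\Xi'\ge c$ on $[-1,1]$. Call a site $x$ \emph{active} if $x\notin D$ and $\xi(x)\in\Xi([-1,1])$. Every site is active with probability at least some $p_0=p_0(p)>0$.

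\begin{lemma}\label{l:active}
Let $1\le j\le J$ and $I=[m_j,m_{j-1})\cap\Z$. The $\mu$-probability that fewer than $p_0|I|/4$ of the sites $X_k$, $k\in I$, are active tends to zero in probability.
\end{lemma}

\begin{proof}
For a fixed path, the sites $X_0,\dots,X_{n-1}$ lie in distinct orbits. We have $w(\gamma)\le\eta^{-2b}\prod_{k<n}w(X_k)$, and
\[
\E\big[w(x)e^{-\one\{x\text{ active}\}}\big]\le\bar w-(1-e^{-1})p_0\le\bar w(1-p_0/2).
\]
So the expectation of $w(\gamma)$, restricted to the event in question, is at most $\eta^{-2b}\bar w^ne^{-p_0|I|/4}$.

Every path to $z$ with $b$ backward steps is obtained by inserting $2b$ steps into one of the $N(z)$ shortest paths. Hence the expected total weight of the paths with few active sites is at most
\[
N(z)\beta^n\bar w^ne^{-p_0|I|/4}\sum_{b\ge0}\binom{n+2b}{2b}\Big(\frac{4\beta}\eta\Big)^{2b}\le N(z)\beta^ne^{C\beta n-p_0|I|/4}.
\]
Since $G(0,z)\ge N(z)\beta^n$ and $|I|\ge c2^{-J}n$, Markov's inequality completes the proof.
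\end{proof}

\subsection{Anti-concentration}

\begin{prop}\label{p:anti}
Let $\lambda'\sim\lambda$. For every $K>0$,
\[
\sup_{a\in\R}\Prob\Big(\Big|\log\frac{G_\lambda(0,z)}{G_{\lambda'}(0,\sigma z)}-a\Big|\le K\Big)\to0.
\]
\end{prop}

\begin{proof}
Let $T=T_1\cup\dots\cup T_J$ and $S_J=\sum_{j\le J}1/j$. Every $x\in T$ has $x_1\ge c2^{-J}n$, and a path from $0$ to $\sigma z$ through $x$ has length at least $n+2x_1$. By Lemma~\ref{l:det}(i), we may restrict $G_{\lambda'}(0,\sigma z)$ to paths that avoid $T$, at the cost of replacing $K$ by $K+1$.

Condition on $D$ and on the potential outside $T\setminus D$. This fixes the restricted denominator. On $T\setminus D$ we may write $\xi(x)=\Xi(g_x)$, where the $g_x$ are i.i.d.\ standard normal variables. Put $\phi(x)=2^j/j$ for $x\in T_j\setminus D$. Since $|T_j|\le Cj\beta^2n^24^{-j}$,
\[
\|\phi\|_2^2\le C\beta^2n^2S_J.
\]
The function $\log G(0,z)$ is locally Lipschitz and non-decreasing in each $g_x$. At an active site, its partial derivative is at least $c\beta\mu[\ell(x)]$. By Lemmas~\ref{l:tube} and~\ref{l:active}, on an event $\mathcal A$ of probability tending to one,
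\[
\sum_x\phi(x)\frac{\partial\log G(0,z)}{\partial g_x}\ge c\beta\sum_{j\le J}\frac{2^j}j\,2^{-j}n=c\beta nS_J.
\]

Condition also on the component of $g$ orthogonal to $\phi$. Then $\log G(0,z)=\mathsf f(N)$, where $N=\langle g,\phi\rangle/\|\phi\|_2$ is standard normal and $\mathsf f$ is non-decreasing and locally Lipschitz. On $\mathcal A$ we have $\mathsf f'(N)\ge c\sqrt{S_J}$. For any interval $I$, the conditional probability of $\mathcal A\cap\{\mathsf f(N)\in I\}$ is therefore at most
\[
\frac1{c\sqrt{S_J}}\int_\R\one\{\mathsf f(s)\in I\}\,\mathsf f'(s)\,ds\le\frac{|I|}{c\sqrt{S_J}}.
\]
So the supremum in the statement is at most $C(K+1)/\sqrt{S_J}+o(1)$. Now let $J\to\infty$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{t:strong}(ii)}
We have already dealt with the complement of $\fD_t$. On $\fD_t$, condition on $\mathcal F_t$ and apply Proposition~\ref{p:anti} with $\lambda=\lambda^+$, $\lambda'=\lambda^-$ and $a=-t(\lambda^+-\lambda^-)$. The proposition remains valid under mild laws, because their densities are bounded. By \eqref{e:R1}, for every $K>0$,
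\[
\Prob\big(\{|\log\cR_t|\le K\}\cap\fD_t\cap\cE_t\big)\to0.
\]
Letting $\eta\to0$ and using Lemma~\ref{l:pp} completes the proof. \qed

\begin{thebibliography}{99}
\bibitem{AKQ} T.~Alberts, K.~Khanin and J.~Quastel. The intermediate disorder regime for directed polymers in dimension $1+1$. \emph{Ann. Probab.} 42 (2014).
\bibitem{CSZ} F.~Caravenna, R.~Sun and N.~Zygouras. Polynomial chaos and scaling limits of disordered systems. \emph{J. Eur. Math. Soc.} 19 (2017).
\bibitem{DEP} B.~Dembin, D.~Elboim and R.~Peled. Coalescence of geodesics and the BKS midpoint problem in planar first-passage percolation. arXiv:2204.02332.
\bibitem{El} D.~Elboim. Small ball probabilities for the passage time in planar first-passage percolation. arXiv:2406.10971.
\bibitem{FM} A.~Fiodorov and S.~Muirhead. Complete localisation and exponential shape of the parabolic Anderson model with Weibull potential field. \emph{Electron. J. Probab.} 19 (2014), no.~58.
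\bibitem{GKM} J.~G\"artner, W.~K\"onig and S.~Molchanov. Geometric characterization of intermittency in the parabolic Anderson model. \emph{Ann. Probab.} 35 (2007).
\bibitem{GM} J.~G\"artner and S.~Molchanov. Parabolic problems for the Anderson model I. \emph{Comm. Math. Phys.} 132 (1990).
\bibitem{HMS} R.~van der Hofstad, P.~M\"orters and N.~Sidorova. Weak and almost sure limits for the parabolic Anderson model with heavy tailed potentials. \emph{Ann. Appl. Probab.} 18 (2008).
\bibitem{IV} D.~Ioffe and Y.~Velenik. Crossing random walks and stretched polymers at weak disorder. \emph{Ann. Probab.} 40 (2012).
\bibitem{K} W.~K\"onig. \emph{The Parabolic Anderson Model}. Birkh\"auser, 2016.
\bibitem{KLMS} W.~K\"onig, H.~Lacoin, P.~M\"orters and N.~Sidorova. A two cities theorem for the parabolic Anderson model. \emph{Ann. Probab.} 37 (2009).
\bibitem{L} H.~Lacoin. New bounds for the free energy of directed polymers in dimension $1+1$ and $1+2$. \emph{Comm. Math. Phys.} 294 (2010).
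\bibitem{MF} G.~Moreno Flores. On the (strict) positivity of solutions of the stochastic heat equation. \emph{Ann. Probab.} 42 (2014).
\bibitem{MPS1} S.~Muirhead, R.~Pymar and N.~Sidorova. Delocalising the parabolic Anderson model through partial duplication of the potential. arXiv:1609.07421.
\bibitem{MPS2} S.~Muirhead, R.~Pymar and N.~Sidorova. A new phase transition in the parabolic Anderson model with partially duplicated potential. arXiv:1612.09583.
\bibitem{N} M.~Nakashima. Free energy of directed polymers in random environment in $1+1$-dimension at high temperature. arXiv:1611.04720.
\bibitem{Ne} C.~Newman. A surface view of first-passage percolation. \emph{Proc. ICM Z\"urich 1994}, Birkh\"auser, 1995.
\bibitem{NP} C.~Newman and M.~Piza. Divergence of shape fluctuations in two dimensions. \emph{Ann. Probab.} 23 (1995).
\bibitem{QRV} J.~Quastel, A.~Ram\'irez and B.~Vir\'ag. KPZ fluctuations in the planar stochastic heat equation. arXiv:2210.13607.
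\bibitem{S} N.~Sidorova. Full asymptotics for the parabolic Anderson model with Pareto potential in the heaviest-tailed regime. arXiv:2609.39663.
\end{thebibliography}

\end{document}
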